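\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Surfaces sweeping out a smooth hypersurface]{A sharp inequality for surfaces sweeping out a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a family of varieties of dimension at least two sweeps out a smooth hypersurface, then every quotient of the normal sheaf of a general member has slope at least $1/2$. For surfaces sweeping out a hypersurface of degree $d$ in $\PP^n$, this gives $H\cdot K\geq (d-\frac{n+5}{2})H^2$, and equality occurs for every $d\geq 2$. The non-sweeping results of Beheshti and Riedl for surfaces with $H\cdot K\leq \alpha H^2$ therefore hold for every smooth hypersurface, for surfaces of any Kodaira dimension, and in the optimal asymptotic range $d>n/2$. It also follows that no smooth Calabi--Yau hypersurface is swept out by images of $K$-trivial manifolds of intermediate dimension. Finally, we show that a very general Fano hypersurface of large degree has no unirational parametrization, of any degree, which is resolved by a single blow-up with smooth center.
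\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$. A smooth hypersurface of degree $d\leq n$ in $\PP^n$ is rationally connected. It is expected not to be unirational when it is very general and $d$ is large and close to $n$, but no rationally connected complex variety has been proved to be non-unirational. A unirational variety has a rational surface through its general point, and Koll\'ar \cite{Kollar} suggested looking for rationally connected varieties in which such surfaces are absent. This leads to the following problem.

\begin{question}\label{q-main}
Which surfaces can sweep out a smooth hypersurface of degree $d$ in $\PP^n$?
\end{question}

Here a class of smooth projective varieties \emph{sweeps out} $X$ if a very general point of $X$ lies in the image of a generically finite morphism $f:Y\to X$ with $Y$ in the class. We write $H=f^*\OO(1)$, $K=K_Y$, and $N_f$ for the cokernel of $T_Y\to f^*T_X$.

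Beheshti and Starr \cite{BS} excluded del Pezzo surfaces for hypersurfaces of index one, and Testa extended their work to complete intersections (see the introduction of \cite{BR}). Beheshti \cite{Beheshti} obtained non-uniruledness results for sweeping families of rational curves when $\frac{n+1}{2}\leq d\leq n-3$. Surfaces ruled by curves of low degree are treated in \cite{BRpos}. The closest work to ours is that of Beheshti and Riedl \cite{BR}. Given $\alpha$ and $\lambda>2-\sqrt2$, they show for $n$ large that a very general hypersurface of degree $d\geq\lambda n$ is not swept out by rational surfaces with $H\cdot K\leq\alpha H^2$. In a smaller range of degrees they deduce that it receives no generically finite morphism from such a surface. Their argument deforms the surface together with the hypersurface, so it does not apply to an individual $X$.

Our main result holds for every smooth hypersurface. The normal sheaf of a sweeping family is generically globally generated, so its quotients have nonnegative slope. For curves nothing more is true: the normal bundle of a free line has a trivial summand as soon as $d\geq 2$. From dimension two on there is a gap, and it does not depend on $d$ or $n$.

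\begin{theorem}\label{thm-main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$. Let $Y$ be a smooth projective variety of dimension $k\geq2$, and let $f:Y\to X$ be a generically finite morphism whose image contains a very general point of $X$. Then every torsion-free quotient $E$ of $N_f$ satisfies
\[ c_1(E)\cdot H^{k-1}\ \geq\ \tfrac12\,\rk(E)\,H^k . \]
In particular,
\begin{equation}\label{eq-main}
K\cdot H^{k-1}\ \geq\ \Big(d-\frac{n+k+3}{2}\Big)H^k .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-main}
Let $X\subset\PP^n$ be any smooth hypersurface of degree $d$.
\begin{enumerate}
\item If $n<2d-5-2\alpha$, then $X$ is not swept out by surfaces with $H\cdot K\leq\alpha H^2$.
\item If $n\leq 2d-5$, then $X$ is not swept out by surfaces with $-K$ big, such as del Pezzo, Hirzebruch and toric surfaces.
\item If $d=n+1$, then $X$ is not swept out by varieties of dimension $2\leq k\leq n-2$ with $-K$ pseudoeffective, such as abelian varieties and K3 surfaces.
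\end{enumerate}
\end{corollary}

For surfaces, equality holds in \eqref{eq-main} in examples of every degree $d\geq2$. In particular, the Fermat hypersurface is swept out by planes once $n\geq2d+1$ (Proposition \ref{prop-sharp}), so the threshold $d\approx n/2$ in (1) and (2) cannot be lowered. Part (3) should be compared with a theorem of Voisin \cite{Voisin}, which treats abelian varieties and very general Calabi--Yau hypersurfaces, but allows rational maps. Corollary \ref{cor-fixed} concerns morphisms from a fixed variety, and Corollary \ref{cor-kontsevich} concerns curves in the Kontsevich space.

We do not prove that any hypersurface fails to be unirational. There are rational surfaces with $H\cdot K/H^2$ arbitrarily large \cite[Remark 2.8]{BR}, and \eqref{eq-main} does not exclude them. Our second result handles one class of parametrizations for which this ratio is not assumed to be bounded.

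\begin{theorem}\label{thm-blowup}
Let $n\geq60$ and $\frac{9n}{10}\leq d\leq n$, and let $X\subset\PP^n$ be a very general hypersurface of degree $d$. Then there is no surjective morphism $\operatorname{Bl}_Z\PP^N\to X$ with $Z\subset\PP^N$ a smooth irreducible subvariety.
\end{theorem}

The degree of the parametrization and its multiplicity along $Z$ are arbitrary. For birational maps with smooth base scheme, see \cite{AS}.

The proof of Theorem \ref{thm-main}, in Section \ref{sec-normal}, studies the extension which compares the normal sheaves of $Y$ in $X$ and in $\PP^n$. On a surface, its class gives elements of $H^1(K+(n+1-2d)H)$, a group which already plays a central role in \cite{Beheshti}. This group need not vanish. However, if the inequality fails, then the relevant divisor is the negative of a big divisor, and the classes die once we allow poles along the negative part of its Zariski decomposition. We take this use of the Zariski decomposition from work of Miyaoka \cite{Miyaoka} and from Sakai's proof of Reider's theorem \cite{Sakai}. The outcome is a line bundle inside the normal sheaf in $\PP^n$ which is too positive to exist. Section \ref{sec-param} proves Theorem \ref{thm-blowup} by extending a parametrization to a $\PP^1$-bundle, where we find Hirzebruch surfaces.

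\section{Normal sheaves of sweeping families}\label{sec-normal}

We first recall the standard consequence of passing through a very general point.

\begin{lemma}\label{lem-ggg}
Let $X$ be a smooth projective variety. There is a countable union $\Sigma$ of proper closed subsets of $X$ such that, if $f:Y\to X$ is a generically finite morphism from a smooth projective variety and $f(Y)\not\subset\Sigma$, then $N_f$ is generically globally generated.
\end{lemma}

\begin{proof}
All pairs $(Y,f)$ occur in countably many smooth projective families $\mathcal Y\to B$, with $B$ smooth, equipped with morphisms $\mathcal Y\to X$. By generic smoothness, the critical values of each such morphism lie in a proper closed subset of $X$. Let $\Sigma$ be the union of these subsets. If $Y=\mathcal Y_b$ and $f(y)\notin\Sigma$, then $T_y\mathcal Y\to T_{f(y)}X$ is surjective. Hence the map $T_bB\otimes\OO_Y=N_{Y/\mathcal Y}\to N_f$ is surjective near $y$.
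\end{proof}

The main step is a statement about vector bundles on a surface.

\begin{proposition}\label{prop-key}
Let $S$ be a smooth projective surface, $H$ a nef and big divisor on $S$, and $d$ an integer. Let
\begin{equation}\label{eq-ext}
0\to E\to V\to\OO_S(dH)\to0
\end{equation}
be an exact sequence of vector bundles, with $E$ of rank $r\geq 1$. Assume that
\begin{itemize}
\item[(a)] $E$ is generically globally generated, and
\item[(b)] $V(-H)$ is globally generated.
\end{itemize}
Then $2\,c_1(E)\cdot H\geq rH^2$.
\end{proposition}

\begin{proof}
By (a) there is a generic isomorphism $s:\OO_S^r\to E$. Let $R$ be the divisor of $\sigma=\det s$, so that $R$ represents $c_1(E)$. The adjugate of $s$ is a map $t:E\to\OO_S(R)^r$ such that $s\circ t$ is multiplication by $\sigma$. Put
\[ D=dH-R,\qquad A=R+(d-r)H. \]
Since $A-H=c_1(V(-H))$, the divisor $A$ is nef and big by (b). We have
\[ D+A=(2d-r)H,\qquad D-A=rH-2R. \]

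Suppose that the conclusion fails, so that $(D-A)\cdot H>0$. Then $D\cdot H>A\cdot H>0$, and hence $2d-r>0$. It follows that
\[ D^2-A^2=(2d-r)\,H\cdot(D-A)>0. \]
Thus $D^2>0$ and $D\cdot H>0$, so $D$ is big. In its Zariski decomposition $D=P+\Delta$, the $\mathbb{Q}$-divisor $P$ is nef, $\Delta$ is effective, $P\cdot\Delta=0$ and $\Delta^2\leq0$. Therefore
\begin{equation}\label{eq-PA}
P^2\geq D^2>A^2 .
\end{equation}
All of these properties are preserved when we pull back to a blow-up of $S$, so we may assume that $\Delta$ has simple normal crossing support. Let $M=\lceil P\rceil=D-\lfloor\Delta\rfloor$. The Kawamata--Viehweg vanishing theorem \cite[Theorem 9.1.18]{Lazarsfeld} and Serre duality give $H^1(S,\OO_S(-M))=0$.

Let $\nu$ be a section with divisor $\lfloor\Delta\rfloor$. We claim that the inclusion $\sigma\nu:\OO_S(M)\to\OO_S(dH)$ lifts to $V$. The obstruction is the image of the class of \eqref{eq-ext} under
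\[ \sigma\nu: H^1(S,E(-dH))\to H^1(S,E(-M)). \]
The underlying map of sheaves factors as
\[ E(-dH)\xrightarrow{\ t\ }\OO_S(-D)^r\xrightarrow{\ \nu\ }\OO_S(-M)^r\xrightarrow{\ s\ }E(-M), \]
and the third term has no $H^1$. This proves the claim.

We obtain a nonzero map $\OO_S(M-H)\to V(-H)$. By (b), its wedge product with $r$ general sections of $V(-H)$ is a nonzero map
\[ \OO_S(M-H)\to\det(V(-H))=\OO_S(A-H). \]
So $A-M$ is linearly equivalent to an effective divisor. Since $M-P$ is effective and $A+P$ is nef,
\[ A^2-P^2=(A-P)\cdot(A+P)\geq0 . \]
This contradicts \eqref{eq-PA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $N'$ be the normal sheaf of $Y\to\PP^n$. Since $X$ is smooth, there is an exact sequence
\begin{equation}\label{eq-normal}
0\to N_f\to N'\to\OO_Y(dH)\to0 .
\end{equation}
The sheaf $N'(-H)$ is globally generated by the Euler sequence, and $N_f$ is generically globally generated by Lemma \ref{lem-ggg}.

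Let $E$ be a torsion-free quotient of $N_f$ of rank $r\geq1$. It is locally free outside a subset of codimension two. Choose a birational morphism $\mu:Y'\to Y$ from a smooth projective variety such that $E'=\mu^*E/\text{torsion}$ is locally free. Then $\mu_*c_1(E')=c_1(E)$. The pullback of \eqref{eq-normal} is exact because its last term is locally free. Pushing it out along $\mu^*N_f\to E'$ gives a sequence of vector bundles
\[ 0\to E'\to V\to\OO_{Y'}(dH)\to0 . \]
Here $E'$ is generically globally generated, and $V(-H)$ is globally generated because $V$ is a quotient of $\mu^*N'$.

Let $S\subset Y'$ be the preimage of a general linear subspace of codimension $k-2$. By Bertini's theorem, $S$ is a smooth irreducible surface on which $H$ is nef and big. It meets the open set where $E'$ is generated by global sections. Proposition \ref{prop-key} applied on $S$, together with the projection formula, gives $2\,c_1(E)\cdot H^{k-1}\geq rH^k$.

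Now take $E=N_f/\text{torsion}$, which has rank $n-1-k$. The first Chern class of a torsion sheaf is effective, and $c_1(N_f)=K+(n+1-d)H$. Hence
\[ \big(K+(n+1-d)H\big)\cdot H^{k-1}\geq\frac{n-1-k}{2}\,H^k, \]
which is \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Part (1) is the case $k=2$ of \eqref{eq-main}. If $n\leq2d-5$, that inequality gives $H\cdot K\geq0$, whereas $H\cdot K<0$ when $-K$ is big. This proves (2). For $d=n+1$ the right side of \eqref{eq-main} is $\frac{n-1-k}{2}H^k$, which is positive when $k\leq n-2$. This proves (3).
\end{proof}

Following \cite{BR}, say that a fixed smooth projective variety $Y$ \emph{strongly sweeps out} $X$ if, for general $(y,x)\in Y\times X$, some generically finite morphism $Y\to X$ sends $y$ to $x$. In \cite[Proposition 3.2]{BR} this is ruled out when $Y$ is a rational surface, $X$ is very general and $d>(2-\sqrt2)n+2$.

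\begin{corollary}\label{cor-fixed}
If $n\leq2d-4$, then no smooth hypersurface of degree $d$ in $\PP^n$ is strongly swept out by a variety of dimension at least two.
\end{corollary}

\begin{proof}
Otherwise, generic smoothness gives a generically finite $f:Y\to X$ with $f^*T_X$ generically globally generated. Restrict the sequence
\[ 0\to f^*T_X\to f^*T_{\PP^n}\to\OO_Y(dH)\to0 \]
to a general surface section of $Y$. Proposition \ref{prop-key} gives $2(n+1-d)\geq n-1$, that is, $n\geq2d-3$.
\end{proof}

We next apply the theorem to ruled surfaces. Consider a family of genus zero stable maps of degree $e$ to $X$ over a smooth projective curve $B$ of genus $g$, whose general member has irreducible domain. Let $S\to B$ be the minimal resolution of its total space. The fibers of $S\to B$ are reduced trees of rational curves. A node $p$ of a fiber divides that fiber into two parts, whose degrees we call $e_p$ and $e-e_p$.

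\begin{corollary}\label{cor-kontsevich}
Let $X\subset \PP^n$ be a smooth hypersurface of degree $d$, and suppose that the image of $S$ is a surface through a very general point of $X$. Then
\[ e(2g-2)+\sum_p\frac{e_p(e-e_p)}{e}\ \geq\ \Big(d-\frac{n+5}{2}+\frac1e\Big)H^2 . \]
In particular, if $n\leq2d-5$ and $g\leq1$, then $B$ meets the boundary of $\overline{\mathcal M}_{0,0}(X,e)$.
\end{corollary}

\begin{proof}
Contract end components of the reducible fibers one at a time until we reach a $\PP^1$-bundle. There is one contraction for each node $p$. The total transform $E_p$ of its exceptional curve is the part of the fiber on one side of $p$, which we may take to be the side of degree $e_p$. Write
\[ H=H_0-\sum e_pE_p,\qquad K_{S/B}=K_0+\sum E_p, \]
with $H_0$ and $K_0$ pulled back from the $\PP^1$-bundle. From $K_0^2=(2H_0+eK_0)^2=0$ we get $H_0\cdot K_0=-H_0^2/e$. Since $H_0^2=H^2+\sum e_p^2$,
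\[ H\cdot K=e(2g-2)-\frac{H^2}{e}+\sum_p\frac{e_p(e-e_p)}{e}. \]
Now apply \eqref{eq-main}.
\end{proof}

The following examples show that Theorem \ref{thm-main} is sharp for surfaces.

\begin{proposition}\label{prop-sharp}
Let $d\geq2$.
\begin{enumerate}
\item If $n\geq2d+1$, the Fermat hypersurface of degree $d$ in $\PP^n$ is swept out by planes. For $n=2d+1$ they give equality in \eqref{eq-main}.
\item A smooth hypersurface of degree $d$ in $\PP^5$ which contains a plane is swept out by surfaces giving equality in \eqref{eq-main}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z$ be a general point of $\sum x_i^d=0$, so that no nonempty proper subsum of $\sum z_i^d$ vanishes. Set $t_0=0$. The $2d$ homogeneous equations
\[ \sum_i z_i^d\,t_i^j=0,\qquad 1\leq j\leq2d, \]
in the $n>2d$ unknowns $t_1,\dots,t_n$ have a nonzero solution. The $t_i$ take at least three values, since otherwise the equation with $j=1$ would give a vanishing subsum. Hence
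\[ x_i=z_i(u_0+u_1t_i+u_2t_i^2) \]
parametrizes a plane through $z$. Expanding $\sum x_i^d$ shows that this plane lies in the hypersurface. A plane has $H\cdot K=-3H^2$, and $d-\frac{n+5}{2}=-3$ when $n=2d+1$.

(2) Blowing up the plane resolves the projection from it. The general fiber of the resulting morphism to $\PP^2$ is a smooth surface of degree $d-1$ in $\PP^3$, so it has $K=(d-5)H$.
\end{proof}

\begin{remark}
The sweeping hypothesis is necessary, since Fermat hypersurfaces of every degree contain planes when $n\geq5$.

Allowing even one boundary point in the last assertion of Corollary \ref{cor-kontsevich} would amount to excluding all sweeping families of rational surfaces. Indeed, let $\PP^1\times\PP^1\dashrightarrow X$ be generically finite. Choose coordinates so that its points of indeterminacy have $x\neq\infty$ and $y\neq0$, and let $q$ be a monic polynomial vanishing at their $x$-coordinates. Then $(s,x)\mapsto(x,(x+s)q(x))$ is a dominant morphism $\mathbb{A}^1\times\PP^1\to\PP^1\times\PP^1$ which avoids these points.
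\end{remark}

\section{Parametrizations with a smooth center}\label{sec-param}

For very general hypersurfaces of small index we will also use the following inequality.

\begin{theorem}[Beheshti--Riedl {\cite[Theorem 2.5]{BR}}]\label{thm-BR}
Let $d\leq n$ and $\iota=n+1-d$. Consider a family of generically finite morphisms from smooth rational surfaces to hypersurfaces of degree $d$ in $\PP^n$, whose total space dominates the universal hypersurface. Then its general member satisfies
\[ \big(d^2-2\iota(\iota+1)-n-1\big)H^2\ \leq\ (3\iota+2)\,H\cdot K-2K^2+24 . \]
\end{theorem}

This inequality forces $H^2$ to be small on the plane sections of a parametrization. The next proposition shows that, when the center is smooth, such a small value of $H^2$ makes the parametrization extend to a larger variety.

\begin{proposition}\label{prop-extend}
Let $C\subset\PP^3$ be a smooth curve of degree $z$ which is the zero scheme of a section of a rank two vector bundle. Let $W$ be the blow-up of $C$, with exceptional divisor $E$ and hyperplane class $L$. Let $X\subset\PP^n$ be a hypersurface of degree $d\geq2$, and let $f:W\to X$ be a morphism with $H=aL-mE$ and $m\geq1$. Assume that
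\begin{equation}\label{eq-small}
0<a^2-m^2z\leq\frac{mz}{2d}.
\end{equation}
Then for a general line $\ell\subset\PP^3$, the curve $f(\ell)$ lies in the image of a generically finite morphism from a Hirzebruch surface to $X$.
\end{proposition}

\begin{proof}
Call the bundle $\EE$, and put $c=c_1(\EE)$, $\tau=a/m$ and $\epsilon=1/(2d)$. On $W$ we have $H^2\cdot L=a^2-m^2z$, so \eqref{eq-small} gives
\begin{equation}\label{eq-tau}
H^2\cdot L<\epsilon m\tau^2,\qquad \tau^2\leq z(1+\epsilon/m).
\end{equation}
The normal bundle of $C$ has degree $cz$. Since $H$ is nef,
\[ 0\leq(\tau L-E)^3=\tau^3-3\tau z+cz. \]
Together with \eqref{eq-tau}, this gives
\begin{equation}\label{eq-c}
c-\tau\geq\tau(1-\epsilon/m).
\end{equation}

Let $\pi:T\to\PP^3$ be the bundle of rank one quotients of $\EE^\vee$, with tautological class $\xi$. The surjection $\EE^\vee\to I_C$ embeds $W$ in $T$ as a divisor of class $\xi+cL$, with $\xi|_W=-E$. We extend $H$ to $T$ as $m\xi+aL$, so that
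\[ W\equiv\tfrac1mH+(c-\tau)L. \]
On $W$ the class $H$ is nef and relatively ample over $\PP^3$, so $H+tL$ is ample for all $t>0$. In particular $W$ has ample normal bundle in $T$.

We will use twice that a closed subvariety of $T$ disjoint from $W$ has dimension at most one. Indeed, $W$ meets every fiber of $\pi$ and contains $\pi^{-1}(C)$. So such a subvariety is finite over its image in $\PP^3$, and this image is disjoint from $C$.

\smallskip
\emph{Step 1: the sections defining $f$ extend to $T$.} It suffices to prove $H^1(T,\OO_T(H-W))=0$. Set $A=(m+1)W-aL$. Relative duality and the isomorphism $\EE\cong\EE^\vee(c)$ give
\[ \pi_*\OO_T(H-W)\cong(\Sym^{m-1}\EE^\vee)(a-c)\cong R^1\pi_*\OO_T(-A), \]
and the other direct images of these two line bundles vanish. Hence
\[ H^1(T,\OO_T(H-W))\cong H^2(T,\OO_T(-A)). \]
We have
\[ A\equiv\tfrac{m+1}{m}H+\big((m+1)(c-\tau)-m\tau\big)L, \]
and by \eqref{eq-c} the coefficient of $L$ is at least $\tau(1-2\epsilon)>0$. So $A+jW$ is ample on the threefold $W$ for every $j\geq0$. By Kodaira vanishing on $W$, all the maps
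\[ H^2(T,\OO_T(-A-(j+1)W))\to H^2(T,\OO_T(-A-jW)) \]
are surjective. By Serre duality on the fourfold $T$, it is now enough to show that $H^2(T,\OO_T(K_T+A+jW))=0$ for some $j\geq0$.

An effective divisor with ample normal bundle is semiample \cite[Example 1.2.30]{Lazarsfeld}. Let $\psi$ be the morphism defined by a base-point free multiple of $W$. The curves contracted by $\psi$ are disjoint from $W$, so the fibers of $\psi$ have dimension at most one. Thus $R^2\psi_*$ vanishes on coherent sheaves. The Leray spectral sequence and Serre vanishing give the required vanishing for $j$ large and divisible.

\smallskip
\emph{Step 2: the extended map takes values in $X$.} Let $x_0,\dots,x_n\in H^0(T,\OO_T(H))$ be the extended sections, and let $F$ be the equation of $X$. Suppose that $F(x_0,\dots,x_n)\neq0$. Its divisor is $jW+W'$, where $j\geq1$ and $W'$ is effective and does not contain $W$. Restrict this divisor class to $W$ and intersect with the nef classes $H$ and $L$. By \eqref{eq-c},
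\[ d\,H^2\cdot L\ \geq\ W|_W\cdot H\cdot L\ \geq\ (c-\tau)a\ \geq\ (1-\epsilon)m\tau^2 . \]
By \eqref{eq-tau} the left side is less than $\frac12m\tau^2$, a contradiction.

\smallskip
\emph{Step 3: restriction to lines.} We have extended $f$ to a rational map $T\dashrightarrow X$. The common zero locus of the $x_i$ is disjoint from $W$, so its image in $\PP^3$ has dimension at most one. For a general line $\ell$ we therefore get a morphism from the Hirzebruch surface $\pi^{-1}(\ell)$ to $X$, and its image contains $f(\ell)$.

The fibers of $\pi$ are not contracted, since $m\geq1$. If the image of $\pi^{-1}(\ell)$ were a curve for general $\ell$, then any two general fibers of $\pi$ would have the same image, and so $T$ would map to a curve. This is impossible because $H^2\cdot L>0$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Suppose that the theorem is false. Surjective morphisms $\operatorname{Bl}_Z\PP^N\to X$ form countably many families, so one of these families dominates the space of hypersurfaces. Take a general member of it, and note that $N\geq n-1\geq6$ and $n\leq2d-5$.

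By Corollary \ref{cor-main}(2), $X$ is not swept out by $\PP^2$. Thus the rational map $\PP^N\dashrightarrow X$ is not a morphism on a general plane. It follows that $Z$ has codimension two and that $H=aL-mE$ with $m\geq1$. Let $z=\deg Z$. The preimage of a general plane is the blow-up of $\PP^2$ at $z$ points, and on it
\[ H^2=a^2-m^2z>0,\qquad H\cdot K=mz-3a,\qquad K^2=9-z . \]
As $X$ varies, these surfaces dominate the universal hypersurface. Theorem \ref{thm-BR} gives
\[ \big(d^2-2\iota(\iota+1)-n-1\big)H^2\leq(3\iota+2)(mz-3a)+2z+6\leq(3\iota+4)mz . \]
Our hypotheses imply $d\geq54$ and $\iota\leq\frac d9+1$, and $n+1=d+\iota$. Hence
\[ d^2-2\iota(\iota+1)-n-1-2d(3\iota+4)\ \geq\ \tfrac{25}{81}d^2-\tfrac{142}{9}d-5\ >\ 0 . \]
So \eqref{eq-small} holds.

Since $N\geq6$, the Barth--Larsen theorem \cite{Larsen} shows that $\operatorname{Pic}Z$ is generated by the hyperplane class. In particular $\det N_{Z/\PP^N}$ extends to $\PP^N$. By the Serre construction \cite[Chapter I, Theorem 5.1.1]{OSS}, $Z$ is then the zero scheme of a section of a rank two vector bundle. Proposition \ref{prop-extend} now applies to the preimage of a general $\PP^3\subset\PP^N$. It shows that $X$ is swept out by Hirzebruch surfaces, contrary to Corollary \ref{cor-main}(2).
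\end{proof}

\end{document}
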